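\documentclass[a4paper, 12pt]{article}
\usepackage{enumerate, theorem}
\usepackage{amsmath, amsfonts, amssymb}
\usepackage[height=22.5cm, width=15cm]{geometry}

\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Log}{Log}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\tilde{\mathcal{A}}}
\newcommand{\parag}[1]{\paragraph{\sc{#1.}}}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{defn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\begin{document}

\title{The reduced form of a theme and the number of moduli.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}

A {\bf theme} is the filtered differential equation generated by the asymptotic expansion of a vanishing period. Barlet gave a canonical form for $[\lambda]$-primitive themes. It is unique for invariant themes, but not in general. We attach to every theme, primitive or not, a {\bf reduced form} which is always unique. For each Bernstein polynomial the reduced forms fill finitely many algebraic varieties, and each of them carries a universal family. We find the generic reduced form and give a closed formula for the number of moduli. We also determine which themes have a locally universal deformation and which Bernstein polynomials belong to an invariant theme. The main step is to show that the themes admitting a prescribed endomorphism form, when they exist, a connected manifold of the expected codimension.

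\parag{AMS Classification} 32S25, 32S40, 32G34, 14L30.

\parag{Key words} Theme, vanishing period, (a,b)-module, Bernstein polynomial, normal form, moduli.

\tableofcontents

\section{Introduction}

Consider a holomorphic function $F$ from a complex manifold to a disc, with $0$ as its only critical value. A form $\omega$ with $d\omega=0=dF\wedge\omega$ and a horizontal family of vanishing cycles $\gamma_s$ define a {\bf vanishing period} $\int_{\gamma_s}\omega/dF$. Its expansion at $s=0$ lies (see [M.74]) in
$$\Xi:=\bigoplus_{\lambda\in\Q\,\cap\,]0,1]}\C[[s]][\Log s]\,s^{\lambda-1}.$$
Let $a$ be multiplication by $s$ and $b$ the primitive without constant. They satisfy $ab-ba=b^2$ and make $\Xi$ a module over the algebra $\A$ of series $\sum_n b^nP_n(a)$, where the $P_n$ are polynomials. A {\bf theme} is an $\A$-module isomorphic to $\A\varphi$ for some $\varphi\in\Xi$. It is {\bf primitive} if a single $\lambda$ occurs in $\varphi$. A primitive theme of rank $k$ over $\C[[b]]$ is {\bf invariant} if it has an endomorphism of rank $k-1$.

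In [B.11] Barlet asks for a finite set of complex numbers characterizing a theme with a given Bernstein polynomial
$$B(z)=(z+\mu_1)\cdots(z+\mu_k),\qquad 0<\mu_1\le\dots\le\mu_k,\quad\mu_i\in\Q.$$
He treats the primitive case, where the $p_j:=\mu_{j+1}-\mu_j$ are integers. He constructs a canonical form and a locally versal family, and proves that the canonical form of an invariant theme is unique. This gives a universal family when, for instance, all $p_j\geq k-1$. He also shows by examples in ranks $3$ and $4$ that uniqueness and universality can fail. See also [B.15], the survey [B.21], and [B.12] for versal families of the more general frescos.

Here we solve the classification problem with no hypothesis on $B$ or on the theme. For $c\in\Q/\mathbb Z$ and $n\geq1$, let $w_{n,c}$ be the largest number of the $\mu_i$, counted with multiplicity, lying in a subset $\{\mu,\mu+1,\dots,\mu+n-1\}$ of $c$. Assume $k\geq2$, rank $1$ being trivial, and put\footnote{Throughout, $\binom m2=0$ for $m\le1$, and $m_+=\max(m,0)$.}
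\begin{equation}\label{nu}
\rho_n:=k-\sum_c w_{n,c},\qquad
\varepsilon:=\max_{1\le n\le k-1}\Big(\rho_n-\binom{k-n}2\Big),\qquad
\nu:=\binom{k-1}2+\varepsilon .
\end{equation}
We prove the following results.

\begin{itemize}
\item Theorem \ref{reduced}: every theme has exactly one reduced form. The reduced forms are divided into finitely many types $J$. Those of type $J$ form an algebraic variety $M_J$, which carries a universal family.

\item Theorem \ref{moduli}: the number of moduli is exactly $\nu$. Every $M_J$ has dimension at most $\nu$. For an explicit type $J_0$, the variety $M_{J_0}$ is Zariski open and dense in a product of $\nu$ factors $\C$ or $\C^*$.

\item Theorem \ref{local}: a theme $E$ has a locally universal deformation if and only if $\dim\End(E)=1+\varepsilon$.

\item Theorem \ref{fixed}, which describes the themes having a prescribed endomorphism, and its consequence \ref{invariant}. In the primitive case, with $p:=\min p_j$, invariant themes exist if and only if fewer than $p$ of the $p_j$ exceed $p$. They then have a universal family with smooth connected base of dimension $\binom k2-\binom{k-p}2$.
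\end{itemize}

The Appendix computes the Hodge--Deligne polynomial of the whole set of isomorphism classes.

Two ideas are borrowed. Parametrizing lattices inside a fixed space of expansions, and then dividing by the centralizer of the monodromy, is in the spirit of the classifying spaces for Brieskorn lattices of [H.99]. Cutting the orbits of a unipotent group by means of jump indices is the method of Chevalley, Rosenlicht and Pukanszky (see [C-G.90], section 3.1). Greuel and Pfister [G-P.93] use related stratifications for modules over curve singularities. That method gives neither the generic jump indices nor the dimensions. These come from theorem \ref{fixed}, which is the main new point.

The non generic $M_J$ are defined by explicit rank conditions, but we do not list those which are non empty. The last example of section \ref{examples} shows that such a list would decide the existence of special line bundles on rational nodal curves of any genus. The example before it shows that a universal family need not exist if one fixes the algebra $\End(E)$ instead of the type.

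\section{Preliminaries.}

\subsection{The saturation of a theme.}

Put $\theta:=b^{-1}a=\frac{d}{ds}\circ s$, so that $Q(\theta)b^n=b^nQ(\theta+n)$ for any polynomial $Q$. The {\bf saturation} of $E=\A\varphi$ is $E^\sharp:=\sum_j\C[[b]]\theta^j\varphi$. The {\bf Bernstein polynomial} of $E$ is the minimal polynomial of $-\theta$ on $E^\sharp/bE^\sharp$.

Let $N$ be the derivation with respect to $\Log s$. It commutes with $a$ and $b$. For rational $\mu>0$ put $\Xi(\mu):=s^{\mu-1}\C[\Log s]$. On this space $\theta=\mu+N$, and $b$ maps it bijectively onto $\Xi(\mu+1)$. Its finite dimensional $N$-stable subspaces are the $\Ker N^d$, of dimension $d$.

We fix $B$ and put
$$\chi(z):=(z-\mu_1)\cdots(z-\mu_k),\qquad H:=\C[z]/(\chi).$$
Elements of $H$ are represented by polynomials of degree $<k$. Let $r_\mu$ be the multiplicity of $\mu$ as a root of $\chi$, and put $d_\mu:=\sum_{i\geq0}r_{\mu-i}$. Let $L(\mu)\subset\Xi(\mu)$ be the kernel of $N^{d_\mu}$, and let $L\subset\Xi$ be the set of series $\sum_\mu y_\mu$ with $y_\mu\in L(\mu)$. Then $L$ is stable by $\theta$. With $z$ acting as $\theta$, the $\C[z]$-module
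$$L/bL=\bigoplus_\mu L(\mu)/bL(\mu-1)$$
is isomorphic to $H$. So $L$ is free of rank $k$ over $\C[[b]]$. We call $\varphi\in L$ {\bf cyclic} if its class generates the $\C[z]$-module $L/bL$.

The next proposition is close to the description of monogenic (a,b)-modules in [B.09].

\begin{prop}\label{saturation}
The theme $E=\A\varphi\subset\Xi$ has Bernstein polynomial $B$ if and only if $\varphi$ is a cyclic element of $L$. In this case $E^\sharp=L$, every $y\in L$ has a unique expansion
\begin{equation}\label{expansion}
y=\sum_{n\geq0}b^nQ_n(\theta)\varphi,\qquad \deg Q_n<k,
\end{equation}
and $y\in E$ if and only if $\deg Q_n\le n$ for all $n$.
\end{prop}

\parag{Proof} The module $E^\sharp$ lies in a finite free $\C[[b]]$-module of expansions, obtained by bounding the powers of $\Log s$ and the set of $\lambda$. So it is closed for the $b$-adic topology. Being $\theta$-stable, it is the product of its generalized eigenspaces $E^\sharp\cap\Xi(\mu)$. Each of these is $N$-stable, hence equal to some $\Ker N^{d'_\mu}$. The minimal polynomial of $\theta$ on $E^\sharp/bE^\sharp$ is therefore $\prod_\mu(z-\mu)^{d'_\mu-d'_{\mu-1}}$. It equals $\chi$ exactly when $E^\sharp=L$. By Nakayama's lemma this means that $\varphi$ is a cyclic element of $L$, and then $\varphi,\theta\varphi,\dots,\theta^{k-1}\varphi$ is a basis of $L$.

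From $a^j=b^j\theta(\theta+1)\cdots(\theta+j-1)$ we get $E=\sum_j\C[[b]]b^j\theta^j\varphi$. The terms with $j<k$ generate a module containing $b^{k-1}L$, so the others may be omitted. $\hfill\blacksquare$

\bigskip

In particular $E$ contains $b^{k-1}L$ and has codimension $\binom k2$ in $L$. Hence {\em every cyclic element belonging to $E$ generates $E$}. From now on all themes have Bernstein polynomial $B$.

\subsection{Endomorphisms of the saturation.}

Let $\Lambda\subset\Q/\mathbb Z$ be the set of classes of the $\mu_i$, and $k_c$ the number of $\mu_i$ in the class $c$. Put
$$R:=\End_{\A}(L),\qquad R_n:=\{f\in R\ /\ fL\subset b^nL\}.$$
A morphism between two themes contained in $\Xi$ extends, after inverting $b$, to their saturations. So it is the restriction of a unique element of $R$. The {\bf level} of $f\in R\setminus\{0\}$ is the largest $n$ such that $f\in R_n$.

\begin{lemma}\label{R}
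\begin{enumerate}[i)]
\item We have $R=\prod_{c\in\Lambda}\C[N]/(N^{k_c})$.
\item For $f=(f_c)\in R$ let $m_c\in[0,k_c]$ be the order of $f_c$ in $N$. For $n\geq1$, we have $f\in R_n$ if and only if $m_c\geq w_{n,c}$ for all $c$. Hence $\dim R_n=\rho_n$.
\item Let $f$ have level $n\geq1$, and put
$$C_f(z):=\prod_{c\in\Lambda}\ \prod_{\mu\in c}(z-\mu)^{(r_\mu+r_{\mu+1}+\dots+r_{\mu+n}-m_c)_+}.$$
Then $C_f$ divides $\chi(z)$ and $\chi(z+n)$. If $\varphi$ is cyclic and $f\varphi\equiv b^nQ(\theta)\varphi$ modulo $b^{n+1}L$, then $\gcd(Q,\chi)=\chi/C_f$.
\end{enumerate}
\end{lemma}

\parag{Proof} The product in i) acts faithfully on $L$. Conversely, an endomorphism commutes with $\theta$, so it preserves each $L(\mu)$ and commutes there with $N$. For large $\mu\in c$ the space $L(\mu)$ is a single Jordan block of size $k_c$, on which the endomorphism is a polynomial $f_c(N)$. Since $b:L(\mu)\to L(\mu+1)$ is always injective, and is bijective for large $\mu$, the same polynomial serves for all $\mu\in c$.

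For $\mu\in c$, the spaces $fL(\mu)$ and $b^nL(\mu-n)$ are $N$-stable in $\Xi(\mu)$, of dimensions $(d_\mu-m_c)_+$ and $d_{\mu-n}$. The first is contained in the second if and only if $m_c\geq d_\mu-d_{\mu-n}$. This gives ii).

By ii), the exponent of $z-\mu$ in $C_f$ is at most $\min(r_\mu,r_{\mu+n})$, which gives the two divisibilities. For any polynomial $D$ we have
$$f(D(\theta)\varphi)\equiv b^nD(\theta+n)Q(\theta)\varphi\quad\text{modulo }b^{n+1}L.$$
So the image of $fL$ in $b^nL/b^{n+1}L\simeq H$ is the ideal generated by $Q$. Its component at $\mu$ is the image of $fL(\mu+n)$ in $b^nL(\mu)/b^{n+1}L(\mu-1)$. This has dimension $(d_{\mu+n}-m_c-d_{\mu-1})_+$, which proves iii). $\hfill\blacksquare$

\subsection{Holomorphic families.}\label{families}

As in [B.15], parameter spaces are reduced complex spaces. A map $S\to L$ is holomorphic if its coefficients are. Let $\psi:S\to L$ be holomorphic with cyclic values, and put $\mathbb E_\psi:=\sum_j\mathcal O_S[[b]]a^j\psi$. The $\theta^j\psi$, $j<k$, form an $\mathcal O_S[[b]]$-basis of the sheaf of holomorphic maps to $L$. So the proof of proposition \ref{saturation} shows that $\mathbb E_\psi$ is free with basis $\psi,\dots,a^{k-1}\psi$. It also shows that $\mathbb E_\psi$ is the sheaf of holomorphic maps $y$ with $y(\tau)\in\A\psi(\tau)$ for all $\tau$. Thus $\mathbb E_\psi$ depends only on the submodules $\A\psi(\tau)$ of $L$.

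A {\bf holomorphic family} of themes is a sheaf of $\mathcal O_S[[b]]$-modules with an action of $a$ which is locally isomorphic to some $\mathbb E_\psi$. By proposition \ref{saturation}, this is the notion of [B.11], section 5.1, for the Bernstein polynomial $B$.

\section{The reduced form.}

\subsection{A versal family with a group action.}

Fix the cyclic element $\varphi_0:=\sum s^{\mu-1}(\Log s)^{d_\mu-1}$, where $\mu$ runs over the distinct roots of $\chi$. In each class $c\in\Lambda$ choose a root $\mu_c$ of maximal multiplicity $w_{1,c}$. Put
\begin{align*}
U&:=\{u\in H^\times\ /\ u\equiv1\ \text{modulo}\ (z-\mu_c)^{w_{1,c}}\ \ \forall c\in\Lambda\},\\
I&:=\{(n,j)\ /\ 1\le n<j\le k-1\},\qquad X:=U\times\C^I,\qquad G:=1+R_1 .
\end{align*}
If $\chi$ has $r$ distinct roots, $U$ is a product of $\rho_1$ factors, of which $r-|\Lambda|$ are $\C^*$ and the others are $\C$. The group $G$ is commutative and unipotent, and
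\begin{equation}\label{dimX}
\dim G=\rho_1,\qquad\dim X=\rho_1+\binom{k-1}2 .
\end{equation}
For $\xi=(u,x)\in X$ put
$$\varphi_\xi:=\Big(1+\sum_{(n,j)\in I}x_{n,j}\,b^n\theta^j\Big)u(\theta)\varphi_0,\qquad E_\xi:=\A\varphi_\xi .$$
This is a holomorphic family, and each $\varphi_\xi$ is a finite linear combination of terms $s^{\mu-1}(\Log s)^i$.

An element $f\in R$ acts on $L/bL$ as multiplication by the element $\bar f\in H$ given by $\bar f\equiv f_c(z-\mu)$ modulo $(z-\mu)^{r_\mu}$ for $\mu\in c$. Let $\Gamma\subset H^\times$ be the image of $R^\times$. An element of $\Gamma$ is determined by its jets at the $\mu_c$, and these invertible jets are arbitrary. Therefore
\begin{equation}\label{split}
H^\times=\Gamma\times U .
\end{equation}

\begin{prop}\label{action}
\begin{enumerate}[i)]
\item Every holomorphic family of themes is locally a pull back of $(E_\xi)_{\xi\in X}$.
\item The rule $E_{g\xi}=gE_\xi$ defines an algebraic action of $G$ on $X$ which does not change $u$.
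\item The pull backs by two holomorphic maps $\xi,\xi':S\to X$ are isomorphic if and only if $\xi'=g\xi$ for a holomorphic map $g:S\to G$. In particular the isomorphism classes of themes are the orbits of $G$.
\item We have $\End(E_\xi)=\C\oplus\{f\in R_1\ /\ f\varphi_\xi\in E_\xi\}$.
\end{enumerate}
\end{prop}

\parag{Proof} Let $\psi\equiv u(\theta)\varphi_0$ modulo $bL$, with $u\in U$. We first show that $\A\psi=E_{(u,x)}$ for a unique $x$, and that $x$ is a regular function of $\psi$ modulo $b^{k-1}L$. Write $\psi=\sum b^nQ_n(\theta)u(\theta)\varphi_0$ as in (\ref{expansion}), so that $Q_0=1$. For $n=1,\dots,k-2$ in turn, replace $\psi$ by $(1-b^nP(\theta))\psi$, where $P$ is the part of degree $\le n$ of the current $Q_n$. Then delete the terms with $n\geq k-1$. These operations do not change $\A\psi$, and they end with some $\varphi_{(u,x)}$. For uniqueness, suppose $x'\neq x$. The first non zero coefficient $Q_n$ of $\varphi_{(u,x')}-\varphi_{(u,x)}$ has degree $>n$, so this difference is not in $E_{(u,x)}$.

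Taking $\psi=g\varphi_\xi$ gives ii). Now let $\psi$ be a holomorphic map with cyclic values. By (\ref{split}) there is a holomorphic $g:S\to R^\times$ such that $g\psi\equiv u(\theta)\varphi_0$ with $u:S\to U$. This gives i).

In iii) the condition is clearly sufficient. Conversely, an isomorphism is given on each fibre by some $g(\tau)\in R^\times$. The map $\tau\mapsto g(\tau)\varphi_{\xi(\tau)}$ is holomorphic, and $f\mapsto f\varphi_{\xi(\tau)}$ is injective on $R$. So $g$ is holomorphic. As $g\varphi_\xi\in E_{\xi'}$, proposition \ref{saturation} gives $\bar g u=\gamma u'$ for a holomorphic function $\gamma:S\to\C^*$. Then $\bar g/\gamma$ lies in $\Gamma\cap U=\{1\}$, so $g/\gamma$ takes its values in $G$.

Finally, $f\in R$ preserves $E_\xi$ if and only if $f\varphi_\xi\in E_\xi$, and this forces $\bar f$ to be a constant. $\hfill\blacksquare$

\subsection{Existence and uniqueness of the reduced form.}

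We call $n$ the {\bf level} of the index $(n,j)$. We order $I$ by increasing level and, within a level, by decreasing $j$. The {\bf leading term} of a non zero vector of $\C^I$ consists of the index and the value of its first non zero coordinate.

For cyclic $\varphi$ and $f\in R_1$, expand $f\varphi$ as in (\ref{expansion}). Let $T_\varphi f\in\C^I$ be the vector whose coordinate $(n,j)$ is the coefficient of $z^j$ in $Q_n$. We write $T_\xi$ for $T_{\varphi_\xi}$. This linear map $R_1\to\C^I$ depends regularly on $\xi$, and
\begin{equation}\label{End}
\End(E_\xi)=\C\oplus\Ker T_\xi .
\end{equation}

\begin{defn}
The {\bf type} of $\xi=(u,x)$ is the set $J(\xi)\subset I$ of leading indices of the non zero vectors in the image of $T_\xi$. We call $\varphi_\xi$ a {\bf reduced form} if $x_i=0$ for all $i\in J(\xi)$. We denote by $X_J$ the set of points of type $J$, and by $M_J\subset X_J$ the set of those giving a reduced form.
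\end{defn}

For an initial segment $I'$ of $I$, the rank of the composite $R_1\to\C^I\to\C^{I'}$ is $|J(\xi)\cap I'|$. So $X_J$ and $M_J$ are Zariski locally closed in $X$. We give them their reduced structure.

\begin{thm}\label{reduced}
The type of $\xi$ depends only on the isomorphism class of $E_\xi$. Moreover:
\begin{enumerate}[i)]
\item Every theme is isomorphic to $E_\xi$ for exactly one $\xi\in\bigcup_JM_J$.
\item The family $(E_\xi)_{\xi\in M_J}$ is universal for the type $J$. That is, a holomorphic family of themes of type $J$ over $S$ is locally isomorphic to its pull back by a unique holomorphic map $S\to M_J$.
\item The variety $X_J$ is isomorphic to $M_J\times\C^J$.
\end{enumerate}
\end{thm}

We first relate $T_\xi$ to the action of $G$.

\begin{lemma}\label{leading}
Let $\xi=(u,x)\in X$, $f\in R_1$ and $g\in G$. Put $(1+f)\xi=(u,x')$. Then the vectors $x'-x$, $T_\xi f$ and $T_{g\xi}f$ either all vanish or have the same leading term.
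\end{lemma}

\parag{Proof} In this proof $\Pi$ denotes an operator $\sum_{i\geq1}b^iP_i(\theta)$ with $\deg P_i\le i$. It preserves every theme in $L$ and maps $b^nL$ into $b^{n+1}L$. By proposition \ref{saturation}, two generators of a theme which agree modulo $bL$ differ by a factor $1+\Pi$.

Put $\varphi:=\varphi_\xi$ and $\varphi':=\varphi_{(u,x')}$. If $x'=x$, then $f\varphi\in E_\xi$ and $T_\xi f=0$. Otherwise let $n$ be the level of the leading index of $x'-x$. Then
$$\eta:=\varphi'-\varphi\equiv\sum_j(x'_{n,j}-x_{n,j})b^n\theta^j\varphi\quad\text{modulo }b^{n+1}L .$$
We have $(1+f)\varphi=(1+\Pi)\varphi'$ for some $\Pi$, that is, $f\varphi=\eta+\Pi\varphi+\Pi\eta$. As $\Pi\varphi\in E_\xi$ and $\Pi\eta\in b^{n+1}L$, the vectors $T_\xi f$ and $x'-x$ have the same leading term.

Put $\psi:=g\varphi$. Since $R$ is commutative, $T_\psi f=T_\xi f$. If this vector is zero, $f$ preserves $\A\psi=E_{g\xi}$. Otherwise write $f\psi=y+y'$ with $y\in\A\psi$ and $y'\in b^nL$, where $n$ is as above. We have $\varphi_{g\xi}=(1+\Pi)\psi$ for some $\Pi$, so
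$$f\varphi_{g\xi}=(1+\Pi)y+y'+\Pi y'.$$
The coefficient $Q_n$ of $y'$ is the same with respect to $\psi$ and to $\varphi_{g\xi}$. Hence $T_{g\xi}f$ has the same leading term as $T_\psi f$. $\hfill\blacksquare$

\parag{Proof of theorem \ref{reduced}} By the lemma the type is constant on orbits. Let $\xi\in X_J$ and $y\in\C^J$. We show that the orbit of $\xi$ contains exactly one point $\sigma(\xi,y)$ whose coordinates indexed by $J$ are $y$.

By the lemma, the first coordinate in which two distinct points of the orbit differ has its index in $J$. This gives uniqueness.

For existence, note that the projection $\C^I\to\C^J$ is bijective on the image of $T_\xi$. Treat the indices $i\in J$ in increasing order. Choose $f\in R_1$ such that the projection of $T_\xi f$ has coordinate $y_i-x_i$ at $i$ and $0$ elsewhere. If $y_i\ne x_i$, the leading index of $T_\xi f$ belongs to $J$, so it is $i$. Replacing $\xi$ by $(1+f)\xi$ therefore turns $x_i$ into $y_i$ and leaves the earlier coordinates unchanged. After $|J|$ steps we reach $\sigma(\xi,y)$.

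The surjections $R_1\to\C^J$ used here have regular right inverses Zariski locally on $X_J$. So locally $\sigma(\xi,y)=g(\xi,y)\xi$ with $g$ regular, and $\sigma$ is a morphism. Its restriction to $M_J\times\C^J$ is inverse to $\xi\mapsto(\sigma(\xi,0),(x_i)_{i\in J})$. This proves iii), and i) follows from proposition \ref{action}.

A family of type $J$ is locally induced by a map $\xi:S\to X_J$, hence also by $\sigma(\xi,0)$. By i), the value of the latter map at a point depends only on the fibre there. So these local maps glue, and the resulting map is unique. $\hfill\blacksquare$

\parag{Remark} The proofs are effective. They compute the reduced form of $\A\varphi$ by linear algebra from the class of $\varphi$ modulo $b^{k-1}L$.

\section{Themes with a prescribed endomorphism.}

\subsection{The transversality theorem.}

For an initial segment $I'$ of $I$, let $I'_{\geq n}$ be the set of its elements of level $\geq n$. Note that $|I_{\geq n}|=\binom{k-n}2$. If $f$ has level $n$, the coordinates of $T_\xi f$ of level $<n$ vanish identically. We shall see that the remaining ones impose independent conditions on $\xi$.

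\begin{thm}\label{fixed}
Let $f\in R$ have level $n\geq1$, and let $I'$ be an initial segment of $I$. The set
$$\{\xi\in X\ /\ (T_\xi f)_i=0\quad\forall i\in I'\}$$
is either empty or a smooth connected subvariety of codimension $|I'_{\geq n}|$.

The set $X^f:=\{\xi\in X\ /\ f\in\End(E_\xi)\}$ is non empty if and only if $\deg C_f\geq k-n$. It is then smooth and connected, of codimension $\binom{k-n}2$.
\end{thm}

The proof rests on a lemma about a difference operator. Let $H_{\le j}\subset H$ be the space of polynomials of degree $\le j$, and let $\Res$ denote the sum of the residues at all finite points. The pairing $(P,Q)\mapsto\Res(PQ/\chi)$ is non degenerate on $H$, and it vanishes when $\deg PQ\le k-2$. Counting dimensions, we get
\begin{equation}\label{dual}
(H/H_{\le j})^*\simeq H_{\le k-2-j}\qquad(0\le j\le k-2).
\end{equation}

\begin{lemma}\label{difference}
Let $n,t\geq1$ with $n+t\le k-2$. Let $Q\neq0$ be a polynomial of degree $\le n$ such that $\chi(z)$ divides $\chi(z+n)Q(z)$. Then
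$$\delta:D\longmapsto Q(z)D(z+n)-Q(z+t)D(z)$$
maps the span of $z^{t+1},\dots,z^{k-1}$ onto $H/H_{\le n+t}$.
\end{lemma}

\parag{Proof} As a map $\C[z]\to H/H_{\le n+t}$, the operator $\delta$ kills the multiples of $\chi$ and the polynomials of degree $\le t$. So it suffices to prove surjectivity from $\C[z]$. If this fails, (\ref{dual}) gives $P\neq0$ of degree $\le k-2-n-t$ with $\Res(P\,\delta(D)/\chi)=0$ for all $D$.

The rational function $\Psi:=PQ/\chi$ has degree $\le-t-2$. Translating $z$ in the first term of $\delta(D)$, we obtain $\Res(D\Phi)=0$ for all $D$, where
$$\Phi(z):=\Psi(z-n)-\Psi(z)\frac{Q(z+t)}{Q(z)} .$$
So $\Phi$ has no finite pole. As it vanishes at infinity, $\Phi=0$. Thus
$$\frac{\Psi(z-n)}{\Psi(z)}=\frac{Q(z+t)}{Q(z)} .$$
Comparing the coefficients of $1/z$ at infinity gives $-n\deg\Psi=t\deg Q$. The left side is at least $n(t+2)$ and the right side is at most $nt$, a contradiction. $\hfill\blacksquare$

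\parag{Proof of theorem \ref{fixed}} Put $C:=C_f$. By lemma \ref{R} we have $\deg C\geq1$. So there is nothing to prove when $I'_{\geq n}$ is empty, and we assume it is not. Write
$$f\varphi_\xi=\mathcal Q\varphi_\xi,\qquad\mathcal Q=\sum_{i\geq n}b^iQ_i(\theta),\qquad\deg Q_i<k.$$

{\em First step: the equations of level $n$.} They say that $\deg Q_n\le j$ for a certain $j\in[n,k-2]$, and $j=n$ if $I'$ contains the whole level $n$. Put $H_C:=\C[z]/(C)$. By lemma \ref{R}, $Q_n=v\,\chi/C$ with $v\in H_C^\times$, represented by a polynomial of degree $<\deg C$. Let $v_0$ be the element obtained in the same way from $\varphi_0$. Since $f\varphi_\xi\equiv u(\theta)f\varphi_0$ modulo $b^{n+1}L$, we have
$$v=v_0\,\kappa(u),\qquad\kappa(u):=u(z+n)/u(z).$$
Here $\kappa:H^\times\to H_C^\times$ is a well defined homomorphism, because $C$ divides $\chi(z)$ and $\chi(z+n)$.

The equation $\kappa(u)=v'$ prescribes, for each root $\mu$ of $C$, the first Taylor coefficients of $u$ at $\mu$ in terms of $v'$ and of the jet of $u$ at $\mu+n$. Solve it by taking the roots of $\chi$ in decreasing order. This shows that $\kappa$ has a regular section, and that its kernel is, as a variety, a product of factors $\C$ and $\C^*$. Now $\kappa$ is trivial on $\Gamma$. By (\ref{split}), its restriction to $U$ also has a regular section and a connected kernel $U_0$. Hence
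\begin{equation}\label{coordinates}
U\simeq U_0\times H_C^\times,\quad\text{the second projection being }u\mapsto v .
\end{equation}
The equations of level $n$ define $U_0\times\Omega\subset U$, where $\Omega$ is the set of polynomials prime to $C$ of degree $\le j+\deg C-k$. If this bound is negative, $\Omega$ is empty. Otherwise $\Omega$ contains $1$, and it is Zariski open in a linear subspace of $H_C$ of codimension $k-1-j$. This is the number of equations.

\smallskip

{\em Second step: the equations of level $n+t$, with $t\geq1$.} We may assume that the equations of level $n$ hold, so $Q:=Q_n$ is non zero of degree $\le n$. Let $\xi'=(u,x')$ have the same coordinates of level $<t$ as $\xi=(u,x)$. Then
$$\eta:=\varphi_{\xi'}-\varphi_\xi\equiv b^tD(\theta)\varphi_\xi\ \text{ modulo }b^{t+1}L,\qquad D:=\sum_{i>t}(x'_{t,i}-x_{t,i})z^i .$$
Modulo $b^{n+t+1}L$ we have
$$f\varphi_{\xi'}-\mathcal Q\varphi_{\xi'}=f\eta-\mathcal Q\eta\equiv b^{n+t}\big(D(\theta+n)Q(\theta)-Q(\theta+t)D(\theta)\big)\varphi_{\xi'} .$$
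So passing from $\xi$ to $\xi'$ leaves the $Q_i$ with $i<n+t$ unchanged, and adds $\delta(D)$ to $Q_{n+t}$ in $H$. As this holds for every $t$, the equations of level $n+t$ involve only $u$ and the coordinates of level $\le t$. They are affine in the coordinates of level $t$, and their linear part has maximal rank by lemma \ref{difference}.

Solving for $t=1,2,\dots$ in turn presents our set as a tower of Zariski locally trivial affine bundles over $U_0\times\Omega$. Each equation lowers the dimension by one. For $I'=I$ the set is $X^f$ and $j=n$, which gives the last assertions. $\hfill\blacksquare$

\subsection{Invariant themes.}

In this section $B$ is primitive, and $p$ is the smallest of the integers $p_j=\mu_{j+1}-\mu_j$. It is shown in [B.11], section 4.2, that all themes are invariant when $p\geq k-1$, and that an invariant theme has either $p\geq2$ or all $p_j=1$. We can now give the exact condition.

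\begin{cor}\label{invariant}
There is an invariant theme with Bernstein polynomial $B$ if and only if
$$\#\{j\ /\ p_j>p\}<p .$$
In this case the invariant themes are the themes of empty type. The base $M_\emptyset$ of their universal family is smooth and connected, of dimension $\binom k2-\binom{k-p}2$.
\end{cor}

\parag{Proof} Here $R=\C[N]/(N^k)$, and an element of rank $k-1$ generates this algebra. So $E$ is invariant if and only if $N\in\End(E)$. If $p=0$, then $N\notin\C+R_1$ and no theme is invariant.

Let $p\geq1$. By lemma \ref{R}, $R_1=NR$, the level of $N$ is $p$, and $\deg C_N=\#\{j\ /\ p_j=p\}$. So the inequality $\deg C_N\geq k-p$ is the stated condition. Moreover $X^N=X_\emptyset=M_\emptyset$ by (\ref{End}), and $\dim X=\binom k2$. Theorem \ref{fixed} gives the rest. $\hfill\blacksquare$

\section{Moduli of themes.}

\subsection{The generic type and the number of moduli.}

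We return to an arbitrary $B$. Define integers $h_1,\dots,h_{k-2}$ inductively, and then a type $J_0$, by
$$h_n:=\min\big(k-1-n,\ \rho_1-\rho_{n+1}-h_1-\dots-h_{n-1}\big),\qquad J_0:=\{(n,j)\in I\ /\ j\geq k-h_n\}.$$

\begin{thm}\label{moduli}
Let $\varepsilon$ and $\nu$ be given by (\ref{nu}).
\begin{enumerate}[i)]
\item The set $X_{J_0}$ is Zariski open and dense in $X$. The set $M_{J_0}$ is Zariski open and dense in $U\times\C^{I\setminus J_0}$, and it has dimension $\nu$.
\item Every $M_J$ has dimension at most $\nu$.
\item Every theme satisfies $\dim\End(E)\geq1+\varepsilon$, with equality for the type $J_0$.
\end{enumerate}
\end{thm}

\parag{Proof} Let $I'$ be an initial segment, and $T'_\xi$ the composite of $T_\xi$ with the projection onto $\C^{I'}$. Put
$$\varepsilon(I'):=\max_{n\geq1}\big(\rho_n-|I'_{\geq n}|\big)\geq0 .$$
Since $\rho_n$ is non increasing, $\varepsilon(I)=\varepsilon$. The map $T'_\xi$ sends $R_n$ into $\C^{I'_{\geq n}}$, so $\dim\Ker T'_\xi\geq\varepsilon(I')$ for all $\xi$. Consider
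$$Z(I'):=\{(\xi,f)\in X\times R_1\ /\ T'_\xi f=0\}.$$
By theorem \ref{fixed}, the part of $Z(I')$ where $f$ has level $n$ has dimension at most $\rho_n+\dim X-|I'_{\geq n}|$. The part where $f=0$ is $X$. Hence
\begin{equation}\label{dimZ}
\dim Z(I')\le\dim X+\varepsilon(I').
\end{equation}
It follows that $\dim\Ker T'_\xi=\varepsilon(I')$ on a dense Zariski open set. So there is a type $J$ with $X_J$ open and dense, and it is determined by
$$|J\cap I'|=\rho_1-\varepsilon(I')=\min_{m\geq1}\big(\rho_1-\rho_m+|I'_{\geq m}|\big).$$
Let $I'$ consist of the set $I_{<n}$ of indices of level $<n$ and of the first $i$ indices of level $n$. Separating the cases $m\le n$ and $m>n$, we get
$$|J\cap I'|=\min\big(|J\cap I_{<n}|+i,\ \rho_1-\rho_{n+1}\big).$$
By induction on $n$, the type $J$ contains exactly the first $h_n$ indices of level $n$. So $J=J_0$ and $|J_0|=\rho_1-\varepsilon$. The set $M_{J_0}=X_{J_0}\cap(U\times\C^{I\setminus J_0})$ is non empty by theorem \ref{reduced}. With (\ref{dimX}) and (\ref{End}), this proves i) and iii).

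Over any non empty $X_J\simeq M_J\times\C^J$, the set $Z(I)$ is a vector bundle of rank $\rho_1-|J|$. Its dimension there is $\dim M_J+\rho_1$. So (\ref{dimZ}) and (\ref{dimX}) give ii). $\hfill\blacksquare$

\bigskip

Following [B.12], a {\bf holomorphic parameter} is a function of the isomorphism class which is holomorphic in every holomorphic family. By proposition \ref{action}, this is the same as a $G$-invariant holomorphic function on $X$.

\begin{cor}
The maximal number of functionally independent holomorphic parameters is $\nu$. There are holomorphic parameters $F_0\not\equiv0,F_1,\dots,F_\nu$, regular on $X$, such that a theme with $F_0\neq0$ is determined up to isomorphism by the $\nu$ numbers $F_i/F_0$.
\end{cor}

\parag{Proof} On the dense set $X_{J_0}$ every parameter factors through $M_{J_0}$, so at most $\nu$ are independent. Let $t_1,\dots,t_\nu$ be the coordinates of $\sigma(\xi,0)$ in $U\times\C^{I\setminus J_0}$. They are independent invariant regular functions on $X_{J_0}$. Consider the regular functions $F$ on the affine variety $X$ which vanish outside $X_{J_0}$ and for which all $Ft_i$ are regular on $X$. They form a non zero $G$-stable ideal. As $G$ is unipotent, this ideal contains a non zero invariant $F_0$. Put $F_i:=F_0t_i$. $\hfill\blacksquare$

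\subsection{Locally universal deformations.}

A {\bf deformation} of $E$ is a holomorphic family over a germ $(S,\tau_0)$ whose fibre at $\tau_0$ is isomorphic to $E$. It is {\bf locally universal} if every deformation of $E$ is isomorphic to its pull back by a unique map of germs.

\begin{thm}\label{local}
A theme $E$ has a locally universal deformation if and only if $\dim\End(E)=1+\varepsilon$. The base is then smooth of dimension $\nu$.
\end{thm}

\parag{Proof} Let $E=E_{\xi_0}$. The stabilizer of a point $\xi$ is $1+\Ker T_\xi=\exp(\Ker T_\xi)$. So its orbit has dimension $\rho_1+1-\dim\End(E_\xi)$.

Suppose there is a locally universal deformation, and let $\pi$ be the classifying map of the germ $(X,\xi_0)$. On $G\times X$ the families $E_{g\xi}$ and $E_\xi$ are isomorphic, so $\pi(g\xi)=\pi(\xi)$ near $(1,\xi_0)$. Thus the fibres of $\pi$ have dimension $\geq\rho_1-\varepsilon$ at the nearby points of $X_{J_0}$. By semicontinuity the same holds at $\xi_0$. But the fibre through $\xi_0$ is contained in the orbit of $\xi_0$. Hence $\dim\End(E)\le1+\varepsilon$, and theorem \ref{moduli} gives equality.

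Conversely, if $\dim\Ker T_{\xi_0}=\varepsilon$, the spaces $\Ker T_\xi$ form a vector bundle near $\xi_0$. Choose a complement $W$ of $\Ker T_{\xi_0}$ in $R_1$, and a germ of submanifold $Y$ of dimension $\nu$ transversal to the orbit at $\xi_0$. Then $(w,y)\mapsto e^wy$ is an isomorphism of germs from $(W\times Y,(0,\xi_0))$ to $(X,\xi_0)$.

Any deformation of $E$ is induced by a map $\xi:S\to X$. After translating by an element of $G$ we may assume $\xi(\tau_0)=\xi_0$. Writing $\xi=e^wy$, we see that it is also induced by $y:S\to Y$. Suppose that $y':S\to Y$ induces it too. By proposition \ref{action}, $y'=e^fy$ with $f:S\to R_1$ holomorphic and $f(\tau_0)\in\Ker T_{\xi_0}$. Decompose $f=w'+f'$ holomorphically, with $w'(\tau)\in W$ and $f'(\tau)\in\Ker T_{y(\tau)}$. Then $y'=e^{w'}y$ and $w'(\tau_0)=0$. This forces $w'=0$ and $y'=y$. $\hfill\blacksquare$

\subsection{Examples.}\label{examples}

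\parag{Some values of $\nu$}
\begin{enumerate}
\item Let $B$ be primitive with all $p_j\geq k-1$. Then $R_1=R_{k-1}$, so $X=M_\emptyset$ and $\nu=\binom k2$. We recover the existence of a universal family proved in [B.11].
\item If all $p_j$ equal $p\geq1$, then $\nu=\binom{k-1}2+k-\lceil(k-1)/p\rceil$. The canonical family of [B.11] has dimension $\binom k2$ for all such $p$.
\item For $(p_1,p_2)=(1,1)$ we find $\nu=2$, and for $(p_1,p_2,p_3)=(3,2,2)$ we find $\nu=5$. In both cases the invariant themes form a hypersurface of $X$, and they are exactly the themes without a locally universal deformation. This agrees with the computations of [B.11], section 5.2.3.
\item If $B=(z+\mu)^m(z+\mu+p)^m$ with $1\le p<2m$, then $\varepsilon=\big(m-\binom{2m-p}2\big)_+$. So the maximum in (\ref{nu}) need not be reached at $n=k-1$.
\end{enumerate}

\parag{Fixing the endomorphism algebra is not enough} One might hope to replace the type in theorem \ref{reduced} by the subalgebra $\End(E)$ of $R$. This already fails in rank $4$.

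\begin{prop}
For $(p_1,p_2,p_3)=(1,1,1)$, the themes with $\End(E)=\C+N^2R$ have no universal family with Hausdorff base.
\end{prop}

\parag{Proof} Put $\lambda:=\mu_4>3$. Let $e_{ij}$ be the elementary $4\times4$ matrices, and $K:=e_{12}+e_{23}+e_{34}$. For $A$ strictly upper triangular with $A^3\ne0$, let $E(A)$ be $\C[[b]]^4$ with
$$a=b^2\partial_b+K+b(\lambda+A).$$
It is generated by the last basis vector. Let $y^0$ be the first row of the matrix $s^{\lambda-1+A}$. Define matrices $V_j$ by $V_0=1$ and $[A,V_j]-jV_j=V_{j-1}K$. Then $V_j$ vanishes below the $j$-th superdiagonal, and the row $y:=\sum_{j\le3}b^{-j}y^0V_j$ satisfies $ay=yK+by(\lambda+A)$. Its $i$-th entry $y_i$ has degree $i-1$ in $\Log s$. So $y$ defines an embedding of $E(A)$ in $\Xi$, holomorphic in $A$. The saturation has basis $b^{i-4}y_i$, which gives $\chi=\prod_{i=0}^3(z-\lambda+i)$. Thus the $E(A)$ form a holomorphic family of themes with the required $B$.

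A morphism $E(A)\to E(A')$ is a series of matrices $\sum b^jP_j$ such that
$$[K,P_0]=0,\qquad jP_j+A'P_j-P_jA=-[K,P_{j+1}]\quad(j\geq0).$$
Filter the matrices by their lowest non zero diagonal. For $j\geq1$ the operator on the left is an automorphism of this filtration, while $[K,\cdot\,]$ raises it. Hence $P_j=0$ for $j\geq1$. So the morphisms are the polynomials $P_0$ in $K$ with $A'P_0=P_0A$.

Put $\Delta:=e_{13}-e_{24}$ and $A_\pm(\tau):=K+\tau e_{23}\pm\Delta$ for $|\tau|<1$. These matrices commute with $K^2$ and $K^3$. We have $[K,e_{23}]=\Delta$ and $[K,\Delta]=-2e_{14}$, so they do not commute with $K$. Thus the endomorphism algebra is spanned by $1,K^2,K^3$, and it equals $\C+N^2R$ because $K^2$ and $K^3$ have ranks $2$ and $1$. Moreover
$$e^{\zeta K}A_-(\tau)e^{-\zeta K}=K+\tau e_{23}+(\tau\zeta-1)\Delta+\zeta(2-\tau\zeta)e_{14}.$$
So $E(A_-(\tau))\simeq E(A_+(\tau))$ exactly when $\tau\zeta=2$ has a solution, that is, when $\tau\neq0$. The classifying maps of these two families would agree for $\tau\neq0$ and differ at $0$. $\hfill\blacksquare$

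\parag{Special themes and special line bundles} Fix $g\geq1$ and $d\geq0$. Put $k:=4g+d(d+1)$ and $n:=k-2-d$. Take $\chi$ with simple roots, distributed among distinct classes as follows:
\begin{itemize}
\item for $i\in[1,g]$, one class with roots $\alpha_i,\alpha_i+n,\beta_i,\beta_i+n$, where $\beta_i-\alpha_i\geq2k$;
\item for $j\in[n+1,k-2]$, exactly $k-1-j$ classes, each with two roots $\gamma,\gamma+j$.
\end{itemize}
Let $N_i$ and $N_\gamma$ be the components of $N$. Then $R_1$ has basis $N_i,N_i^2,N_i^3,N_\gamma$. The $N_i^2$ and $N_i^3$ have level $\geq k$, so they lie in $\Ker T_\xi$.

By lemma \ref{R} and (\ref{dual}), $N_\gamma$ has level $j$, and the part of level $j$ of $T_\xi N_\gamma$ is a non zero multiple of the linear form $P\mapsto P(\gamma)$ on $H_{\le k-2-j}$. So the $T_\xi N_\gamma$ form a basis of $\C^{I_{\geq n+1}}$.

In the same way $N_i$ has level $n$, and the part of level $n$ of $T_\xi N_i$ is a linear form $P\mapsto v_iP(\alpha_i)+v_i'P(\beta_i)$ on $H_{\le d}$. By (\ref{coordinates}), applied in each class, the $v_i$ and $v_i'$ take all non zero values independently. The common kernel of these $g$ forms is $H^0(\mathcal L_\xi)$, where $\mathcal L_\xi$ is a line bundle of degree $d$ on the curve obtained from $\mathbb P^1$ by gluing each $\alpha_i$ to $\beta_i$. Every line bundle of degree $d$ occurs. By (\ref{End}) and the Riemann--Roch formula,
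$$\dim\End(E_\xi)=1+2g+h^1(\mathcal L_\xi).$$
So the loci where $\End(E_\xi)$ jumps are the preimages of the Brill--Noether loci of this nodal curve.

\section{Appendix.}

\subsection{Counting the isomorphism classes.}

Although the individual $M_J$ can be complicated, their union can be counted exactly. Write $[V]$ for the Hodge--Deligne polynomial of a variety $V$, and put $q:=[\C]$. We use only that $[V]$ is additive for partitions into locally closed subsets and multiplicative for Zariski locally trivial fibrations.

For $\mathbf m=(m_c)$ with $w_{1,c}\le m_c\le k_c$, let $R(\mathbf m)\subset R_1$ be the set of elements with orders $m_c$. Then
$$[R(\mathbf m)]=\prod_{c\,:\,m_c<k_c}(q-1)q^{k_c-m_c-1}.$$
Put $\Theta(\mathbf m):=1$ if $R(\mathbf m)\subset R_{k-1}$. Otherwise all $f\in R(\mathbf m)$ have the same level $n\le k-2$ and the same polynomial $C_f$. If $C_f$ has degree $d$ and $\ell$ distinct roots, put
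$$\Theta(\mathbf m):=\frac{q^{-\binom{k-n-1}2}}{q^{d-\ell}(q-1)^\ell}\ \sum_{i=0}^{\ell}(-1)^i\binom\ell i\,q^{(d+n+1-k-i)_+}.$$

\begin{prop}
If $\chi$ has $r$ distinct roots, then
$$\sum_J[M_J]=q^{\binom{k-1}2}(1-q^{-1})^{r-|\Lambda|}\sum_{\mathbf m}[R(\mathbf m)]\,\Theta(\mathbf m).$$
\end{prop}

\parag{Proof} As in Burnside's lemma, we compute $[Z(I)]$ in two ways. Over $X_J\simeq M_J\times\C^J$ it is a vector bundle of rank $\rho_1-|J|$. So $[Z(I)]=q^{\rho_1}\sum_J[M_J]$.

We claim that the part of $Z(I)$ over $R(\mathbf m)$ contributes $[R(\mathbf m)]\,[X]\,\Theta(\mathbf m)$. This is clear if $R(\mathbf m)\subset R_{k-1}$. Otherwise, both steps of the proof of theorem \ref{fixed} depend regularly on $f\in R(\mathbf m)$. The first step replaces the factor $H_C^\times$ of $U$ by $\Omega$. We have $[H_C^\times]=q^{d-\ell}(q-1)^\ell$, and inclusion-exclusion over the roots of $C_f$ shows that $[\Omega]$ is the sum appearing in $\Theta(\mathbf m)$. The second step imposes $\binom{k-n-1}2$ independent affine equations. This proves the claim.

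It remains to insert $[X]=q^{\rho_1+\binom{k-1}2}(1-q^{-1})^{r-|\Lambda|}$. $\hfill\blacksquare$

\parag{Example} For $(p_1,p_2)=(1,1)$ the formula gives $2(q-1)^2$. The list in [B.11], section 5.2.3, consists of the pairs $\alpha\neq\beta$ in $(\C^*)^2$ and the pairs $(\alpha,\gamma)\in\C^*\times\C$. It gives $(q-1)(q-2)+(q-1)q$, which is the same polynomial.

\section{Bibliography}

\begin{itemize}

\item{[B.09]} Barlet, D. {\it P\'eriodes \'evanescentes et (a,b)-modules monog\`enes}, Bollettino U.M.I. (9) II (2009), p. 651-697.

\item{[B.11]} Barlet, D. {\it The theme of a vanishing period}, arXiv:1110.1353.

\item{[B.12]} Barlet, D. {\it Construction of quasi-invariant holomorphic parameters for the Gauss-Manin connection of a holomorphic map to a curve (second version)}, arXiv:1203.5990.

\item{[B.15]} Barlet, D. {\it Holomorphic families of $[\lambda]$-primitive themes}, arXiv:1508.02979.

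\item{[B.21]} Barlet, D. {\it Why (a,b)-modules, frescos and themes?}, arXiv:2102.05350.

\item{[C-G.90]} Corwin, L. and Greenleaf, F. P. {\it Representations of nilpotent Lie groups and their applications, Part I}, Cambridge University Press (1990).

\item{[G-P.93]} Greuel, G.-M. and Pfister, G. {\it Moduli spaces for torsion free modules on curve singularities I}, J. Algebraic Geometry 2 (1993), p. 81-135.

\item{[H.99]} Hertling, C. {\it Classifying spaces for polarized mixed Hodge structures and for Brieskorn lattices}, Compositio Math. 116 (1999), p. 1-37.

\item{[M.74]} Malgrange, B. {\it Int\'egrales asymptotiques et monodromie}, Ann. Sci. \'Ec. Norm. Sup. (4) 7 (1974), p. 405-430.

\end{itemize}

\end{document}
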